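# Full statistics of the drag force on a moving heavy quark in deformed AdS and other non-conformal plasmas

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the long-time probability distribution of the momentum that a heavy quark gives to a non-conformal holographic plasma. The result holds in any static isotropic black brane in which the drag grows with speed, and the usual drag force is the position of its peak. The geometry can be eliminated from the answer: the drag force and the transverse broadening coefficient, as functions of speed, fix every non-Gaussian cumulant and the exponential tails. The exponent of the distribution obeys a linear differential equation which is the same in all these backgrounds. Conversely, the distribution at one nonzero speed determines the drag at all speeds. For AdS deformed by the warp factor $e^{-cz^2/2}$, the tail exponents do not depend on $c$, while the fourth cumulant of a quark at rest changes sign at $c=-\pi^2T^2$. For every $c<0$, no model of independent scatterings reproduces the cumulants at rest.

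## 1 Introduction

A heavy quark crossing the quark-gluon plasma loses momentum, by an amount that fluctuates from event to event. At strong coupling this process can be studied with the AdS/CFT correspondence [1]. The quark is the endpoint of a string trailing into a black brane. The momentum flux down the string is the drag force [2], and small oscillations of the string give the Langevin coefficients [3].

QCD is not conformal, and a simple way to model this is to deform the AdS metric by a Gaussian warp factor [4]. The drag in such backgrounds was found in [5]. Tahery and Chen [6] reconsidered it with a string ansatz containing the deformation parameter $c$, and used it to estimate $c$ and the diffusion constant. The Langevin coefficients are known in general non-conformal backgrounds [7].

Less is known beyond the mean and the variance. Quartic noise of a quark at rest was computed in conformal and magnetized plasmas [8], and cubic noise of a moving quark in $\mathcal N=4$ super-Yang-Mills (SYM) theory [9]. Rajagopal, Scheihing-Hitschfeld and Wiedemann then obtained the whole distribution in $\mathcal N=4$ SYM, and showed that its non-Gaussian part is needed for relativistic quarks to equilibrate [10–12]. Du Plessis and Scheihing-Hitschfeld found the weak-coupling counterpart [13]. They proposed describing transport by the drag, the longitudinal broadening and one additional function, a tail exponent. To our knowledge the distribution has not been obtained for a strongly coupled non-conformal plasma.

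Here we obtain it for a general warp factor and blackening function, eq. (18). Having the general case reveals relations that a single background cannot show:

- a formula for the distribution in terms of Gaussian transport data alone, eq. (21), with consequences (22) for the tails and (26) for the third cumulants;
- a background-independent differential equation, eq. (27);
- an inversion formula that needs data at only one speed, eq. (29).

We work in the same approximation as [10]: infinite quark mass, long times, and a classical string whose stationary saddle is taken to dominate the path integral.

Section 2 reviews the drag force and its fluctuations. Section 3 reviews the deformed background and corrects a factor in [6]. Section 4 contains the general calculation, section 5 applies it to deformed AdS, and section 6 concludes.

## 2 Review of the holographic drag force and its fluctuations

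We write the string-frame metric of a static, homogeneous and isotropic plasma as

$$
ds^2=2\pi\alpha' w(z)\Big[-f(z)dt^2+d\mathbf x^2+\frac{dz^2}{f(z)}\Big],\qquad s(z)\equiv w^2f. \tag{1}
$$

The boundary is at $z=0$ and the horizon at $z=z_h$, with $f'(z_h)=-4\pi T$. A prime denotes the derivative of a function with respect to its argument. We assume that $w>0$ and $f$ are real analytic on $(0,z_h]$, and that

$$
f'<0,\quad s'<0,\qquad f(0)=1,\quad f(z_h)=0,\quad s(0)=\infty. \tag{2}
$$

No gravitational field equation will be used. The string obeys the Nambu-Goto action of (1).

For the embedding $X_3=vt+\varepsilon(z)$ the Lagrangian is $\mathcal L=-w\sqrt{1-v^2/f+f\varepsilon'^2}$. The flux $F=\partial\mathcal L/\partial\varepsilon'$ is conserved, so

$$
\varepsilon'=-\frac Ff\sqrt{\frac{f-v^2}{s-F^2}}. \tag{3}
$$

The profile is real only if numerator and denominator vanish together. This fixes $F$ to be the drag force $\Phi(v)$,

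$$
f(z_v)=v^2,\qquad \Phi(v)=\sqrt{s(z_v)}=v\,w(z_v). \tag{4}
$$

Given $f'<0$, the condition $s'<0$ therefore says that $\Phi'>0$.

Let $\kappa_L$ and $\kappa_T$ be the variances per unit time of the momentum along $\mathbf v$ and along one transverse direction. In our notation the results of [7] are

$$
\kappa_T=\frac{2T_s\Phi}{v},\qquad \kappa_L=2T_s\Phi',\qquad T_s=\frac{|f'(z_v)|}{4\pi}\sqrt{\frac{v\Phi'}{\Phi}}, \tag{5}
$$

where $T_s$ is the worldsheet temperature.

Now let $\mathbf k$ be the momentum given to the plasma in a time $t$. Its characteristic function is a Wilson loop on the Schwinger-Keldysh contour [3,10]. The loop has one line of velocity $\mathbf v$ on each branch, with separation $\mathbf L=\mathbf X_1-\mathbf X_2$. Holographically,

$$
\langle e^{-i\mathbf k\cdot\mathbf L}\rangle=e^{i(S_1-S_2)}\equiv e^{t\Lambda(\mathbf x)},\qquad \mathbf x=-i\mathbf L, \tag{6}
$$

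where $S_{1,2}$ are the string actions on the two branches. The derivatives of $\Lambda$ at zero are the cumulants per unit time. The distribution follows by a Legendre transformation,

$$
P(\mathbf k)\sim e^{-tI(\mathbf k/t)},\qquad \Lambda=\mathbf x\cdot\mathbf F-I(\mathbf F),\qquad \mathbf x=\nabla I(\mathbf F). \tag{7}
$$

We call $I$ the rate function. Its argument $\mathbf F=(F_L,\mathbf F_\perp)$ is the time-averaged force, split along and across $\mathbf v$.

## 3 Review of the deformed AdS background

In the sign convention of [6], with $\lambda$ the 't Hooft coupling, the deformed metric is

$$
w=\frac{\sqrt\lambda}{2\pi z^2}e^{-cz^2/2},\qquad f=1-\frac{z^4}{z_h^4},\qquad z_h=\frac1{\pi T},\qquad \hat c\equiv\frac{c}{\pi^2T^2}. \tag{8}
$$

The confining model of [4] has $c\simeq-0.9\ \mathrm{GeV}^2$. Differentiating $s$ gives

$$
s'=-2w^2U,\qquad U\equiv\frac2z+czf. \tag{9}
$$

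The maximum of $z^2f$ is $2z_h^2/(3\sqrt3)$. Hence (2) holds exactly when $\hat c>-3\sqrt3$, which is the range without a confining wall [14]. With $\gamma=(1-v^2)^{-1/2}$, eq. (4) gives the known force [5]

$$
\Phi(v)=\frac\pi2\sqrt\lambda\,T^2\gamma v\,e^{-\hat c/(2\gamma)}. \tag{10}
$$

The force in [6] is half of (10), even at $c=0$. There the profile is split as $\varepsilon=\zeta_0+(c/T^2)\zeta$, and $1/F$ is written as a sum of two terms, each of which already equals $1/F$. Since $\mathcal L$ depends only on $\varepsilon'$, the split cannot change the flux. The value $\hat c=-2\ln2$ found in [6] is the one that cancels this extra factor at small $v$, so it is not a determination of $c$. Also, (3) has no zero for $0<z<z_h$, so the profile has no interior maximum.

## 4 Distribution of the drag force in a plasma with a general gravity dual

### The string with arbitrary flux

We use the ingoing time $d\tau=dt-dz/f$, in which the bracket in (1) becomes $-fd\tau^2-2d\tau dz+d\mathbf x^2$. For $\mathbf X=\mathbf v\tau+\boldsymbol\xi(z)$,

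$$
\mathcal L=-wN,\qquad N^2=(1-\mathbf v\cdot\boldsymbol\xi')^2+(f-v^2)\boldsymbol\xi'^2. \tag{11}
$$

The equations of motion say that $\mathbf F=\partial\mathcal L/\partial\boldsymbol\xi'$ is constant. Defining $p=\mathcal L-\mathbf F\cdot\boldsymbol\xi'$, we find

$$
p=-\frac wN(1-\mathbf v\cdot\boldsymbol\xi'),\qquad \mathbf F+p\mathbf v=-\frac wN(f-v^2)\boldsymbol\xi'. \tag{12}
$$

Thus $p^2+|\mathbf F+p\mathbf v|^2/(f-v^2)=w^2$. Solving this quadratic equation gives

$$
p=-\frac{\mathbf v\cdot\mathbf F+\sqrt Q}{f},\qquad \boldsymbol\xi'=-\frac{\partial p}{\partial\mathbf F}, \tag{13}
$$

with $\sqrt Q>0$ near the boundary and

$$
Q=(f-v^2)(s-F^2)-|\mathbf v\times\mathbf F|^2=(f-v^2)(s-F_L^2)-fF_\perp^2. \tag{14}
$$

To locate the zeros of $Q$, define $z_F$ by $s(z_F)=F^2$. By (2), the product $(f-v^2)(s-F^2)$ falls from $+\infty$ to zero as $z$ goes from $0$ to $\min(z_v,z_F)$. It is negative between $z_v$ and $z_F$. It then rises to the value $v^2F^2\ge|\mathbf v\times\mathbf F|^2$ at the horizon. Its derivative does not vanish on the falling or rising part. So $Q$ has exactly two zeros $z_-\le z_+$ in $(0,z_h]$, counted with multiplicity.

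The two branches are joined by a radial contour $\mathcal C$ which leaves boundary 1, turns around the horizon and returns to boundary 2 [15]. The usual $i\epsilon$ prescription [10] fixes how it passes $z_\pm$. On branch 1 this multiplies $f$ and $s$ in (14) by $1-i\epsilon$, so a simple zero outside the horizon moves by

$$
i\epsilon\,\frac{f(s-F^2)+s(f-v^2)}{Q'}.
$$

Numerator and denominator have opposite signs at both zeros, so both move below the real axis. On branch 2 they move above it. Thus $\mathcal C$ surrounds $[z_-,z_h]$ clockwise, and we take it thin enough to enclose no other singularity.

Since two zeros are enclosed, $\sqrt Q$ returns to its initial value. The two legs running to the boundary cancel, and with them the divergent quark mass. Define

$$
I(\mathbf F)=-i\oint_{\mathcal C}p\,dz=i\oint_{\mathcal C}\frac{dz}{f}\big(\mathbf v\cdot\mathbf F+\sqrt Q\big). \tag{15}
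$$

By (13), the separation and the action are

$$
\mathbf L=-\oint_{\mathcal C}\boldsymbol\xi'dz=i\nabla I,\qquad i(S_1-S_2)=it\oint_{\mathcal C}\mathcal L\,dz=t(-I-i\mathbf F\cdot\mathbf L). \tag{16}
$$

Comparison with (6) and (7) shows that (15) is the rate function. The same contour works for all nearby complex $\mathbf v$ and $\mathbf F$, so $I$ is real analytic in both.

We now shrink the contour. Above the cut $[z_-,z_+]$ we have $\sqrt Q=-i\sqrt{-Q}$, and beyond $z_+$ the root is negative. Since $Q(z_h)=(\mathbf v\cdot\mathbf F)^2$, the integrand of (15) has at the horizon the residue

$$
\frac{|\mathbf v\cdot\mathbf F|-\mathbf v\cdot\mathbf F}{4\pi T}. \tag{17}
$$

If $\mathbf v\cdot\mathbf F=0$, the cut ends at the horizon with an integrable singularity and there is no pole. In all cases,

$$
\boxed{\;I(\mathbf F)=2\int_{z_-}^{z_+}\frac{dz}{f}\sqrt{fF_\perp^2+(f-v^2)(F_L^2-w^2f)}+\frac{|\mathbf v\cdot\mathbf F|-\mathbf v\cdot\mathbf F}{2T}.\;} \tag{18}
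$$

This function is nonnegative. It vanishes only when $z_-=z_+$ and $\mathbf v\cdot\mathbf F\ge0$, that is, at $F_L=\Phi(v)$, $\mathbf F_\perp=0$. The common-root condition of section 2 therefore selects the most probable force. The first term in (18) is even in $\mathbf F$, so

$$
I(-\mathbf F)-I(\mathbf F)=\frac{\mathbf v\cdot\mathbf F}{T}. \tag{19}
$$

This is the equilibration condition derived from field theory in [11].

As a second check, set $c=0$ in (8), $\omega=(z/z_h)^4$ and $\mathbf C=2\mathbf F/(\pi\sqrt\lambda T^2)$. The first term of (18) becomes

$$
\frac{\sqrt\lambda\,T}{4}\sqrt{1+C^2}\int_{\omega_-}^{\omega_+}\frac{\sqrt{(\omega_+-\omega)(\omega-\omega_-)}}{\omega^{5/4}(1-\omega)}\,d\omega,
$$

where $\omega_\pm$ solve $(1+C^2)\omega^2-[1+C_\perp^2+(1-v^2)(1+C_L^2)]\omega+1-v^2=0$. This is the Euler integral for the Appell function found in [10]; see eqs. (2.3)–(2.4) of [12]. The horizon terms also agree.

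### Eliminating the geometry

Each depth $z$ is the worldsheet horizon for one speed, $u=\sqrt{f(z)}$. Ageev recently used this fact to reconstruct the metric from the drag and broadening curves [16]. We use it as a change of variable. From (4) and (5), $s=\Phi(u)^2$ and

$$
\frac{2|dz|}{f}=m(u)\,du,\qquad m(u)=\frac4{u|f'|}=\frac{2\sqrt{\Phi(u)\Phi'(u)}}{\pi u^{3/2}\kappa_T(u)}. \tag{20}
$$

With $[X]_+=\max(X,0)$, eq. (18) becomes

$$
\boxed{\;I=\frac2\pi\int_0^1\frac{du\,\sqrt{\Phi(u)\Phi'(u)}}{u^{3/2}\kappa_T(u)}\Big[u^2F_\perp^2+(u^2-v^2)\big(F_L^2-\Phi(u)^2\big)\Big]_+^{1/2}+\frac{|\mathbf v\cdot\mathbf F|-\mathbf v\cdot\mathbf F}{2T}.\;} \tag{21}
$$

Neither the metric nor the coupling appears. The two Gaussian transport functions determine the entire rate function.

Because $I$ increases with $F_\perp^2$, the rate function of the longitudinal momentum alone is $I(F_L,\mathbf 0)$. Dividing by $F_L$ and using monotone convergence, we obtain its slope at $F_L\to+\infty$:

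$$
\mathcal R(v)=\int_v^1m(u)\sqrt{u^2-v^2}\,du=2\int_0^{z_v}\frac{\sqrt{f-v^2}}{f}\,dz. \tag{22}
$$

The tails are $e^{-\mathcal Rk_L}$ for large losses and, by (19), $e^{-(\mathcal R+v/T)|k_L|}$ for large gains. In these plasmas the tail exponent of [13] is thus fixed by the Gaussian data. The second form shows that it does not depend on the warp factor.

### All cumulants

Take $v>0$ and $\mathbf F$ near its most probable value. Introduce

$$
y=u^2,\qquad \mu(y)=\frac{m(u)}{2u},\qquad H(y)=\frac{\Phi(u)^2-\Phi(v)^2}{y-v^2},\qquad \Delta=F_L^2-\Phi(v)^2.
$$

There is no pole at the horizon, so (15) reduces to $I=\frac i2\oint\mu\sqrt Q\,dy$ on a small counterclockwise circle about $y=v^2$. On this circle,

$$
\sqrt Q=(y-v^2)\sqrt H\left[1-\frac{(y-v^2)\Delta+yF_\perp^2}{(y-v^2)^2H}\right]^{1/2}.
$$

The binomial series converges uniformly for small $\Delta$ and $F_\perp$. Taking residues term by term gives

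$$
I=\pi\sum_{\substack{j,l\ge0\\ j+2l\ge2}}\left|\binom{1/2}{j+l}\right|\binom{j+l}{l}\frac{\Delta^jF_\perp^{2l}}{(j+2l-2)!}\;\partial_y^{\,j+2l-2}\Big[\mu\,y^lH^{\frac12-j-l}\Big]_{y=v^2}. \tag{23}
$$

A cumulant of order $n\ge2$ depends only on the Taylor coefficients of $I$ up to order $n$. It is therefore a universal expression in $\Phi$, $\kappa_T$ and their derivatives at the same speed, with at most $n-1$ derivatives of $\Phi$ and $n-2$ of $\kappa_T$.

We work out the third order. Put $H_0=\Phi\Phi'/v$. At $y=v^2$,

$$
H=H_0,\qquad \mu=\frac{\sqrt{H_0}}{\pi v^2\kappa_T},\qquad \partial_yH=\frac{1}{4v}\frac{dH_0}{dv},\qquad \partial_y\mu=\frac1{2v}\frac{d\mu}{dv}.
$$

Write $F_L=\Phi+\delta$, so that $\Delta=2\Phi\delta+\delta^2$. The terms $(j,l)=(2,0),(3,0),(0,1),(1,1)$ give

$$
I=\frac{\delta^2}{2\kappa_L}\left[1-\frac{\delta}{2\Phi'}\frac d{dv}\ln\frac{v^2\kappa_TH_0^{3/4}}{\Phi^2}\right]+\frac{F_\perp^2}{2\kappa_T}\left[1-\frac{\delta}{2\Phi'}\frac d{dv}\ln\big(\kappa_TH_0^{1/4}\big)\right]+\dots \tag{24}
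$$

The quadratic terms reproduce (5). On the other hand, (7) expresses the cubic terms through $\kappa_{LLL}=\langle k_L^3\rangle_c/t$ and $\kappa_{LTT}=\langle k_Lk_1^2\rangle_c/t$, where $k_1$ is one transverse component, as

$$
-\frac{\kappa_{LLL}\,\delta^3}{6\kappa_L^3}-\frac{\kappa_{LTT}\,\delta\,F_\perp^2}{2\kappa_L\kappa_T^2}. \tag{25}
$$

Using $T_s=v\kappa_T/(2\Phi)$ and $H_0=\kappa_L\kappa_T/(4T_s^2)$, we conclude that

$$
\boxed{\;\kappa_{LLL}=\frac34T_s\kappa_L\frac d{dv}\ln\frac{T_s^2\kappa_L^3}{\kappa_T},\qquad \kappa_{LTT}=\frac14T_s\kappa_T\frac d{dv}\ln\frac{\kappa_L\kappa_T^5}{T_s^2}.\;} \tag{26}
$$

### A background-independent equation

Regard $I$ as a function of $A=v^2$, $B=F^2$ and $Y=|\mathbf v\times\mathbf F|^2$, on either side of $\mathbf v\cdot\mathbf F=0$. For $K=\sqrt{(f-A)(s-B)-Y}$,

$$
\partial_A\partial_BK=\frac1{4K}-\frac{Y}{4K^3},\qquad \partial_YK=-\frac1{2K},\qquad \partial_Y^2K=-\frac1{4K^3}.
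$$

Both terms in (15) are of this form, since $\mathbf v\cdot\mathbf F=\pm\sqrt{AB-Y}$. Differentiating on the fixed contour gives

$$
\boxed{\;\partial_A\partial_BI=Y\partial_Y^2I-\tfrac12\partial_YI.\;} \tag{27}
$$

For $I=\sum_nI_n(A,B)Y^n$ this reads $(n+1)(n-\frac12)I_{n+1}=\partial_A\partial_BI_n$. The statistics of longitudinal loss, $I_0$, thus determine all transverse and mixed cumulants by differentiation. The case $n=0$, evaluated at the peak, is the relation $\kappa_L/\kappa_T=v\Phi'/\Phi$ contained in (5). Equation (27) extends it to all orders.

### Inversion at a single speed

Fix one speed $v>0$ and let $s_v=\Phi(v)^2$. At $\mathbf F_\perp=0$ and $F_L=\sqrt b>0$, define $J_L(b)=\partial I/\partial F_L^2$ and $J_T(b)=\partial I/\partial F_\perp^2$. Using $s$ as the integration variable in (18), we find for $b\ne s_v$

$$
J_{L,T}(b)=\int_{\min(b,s_v)}^{\max(b,s_v)}\frac{g_{L,T}(s)\,ds}{\sqrt{|b-s|}},\qquad g_T=\frac{|dz/ds|}{\sqrt{|f-v^2|}},\qquad g_L=\Big(1-\frac{v^2}f\Big)g_T. \tag{28}
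$$

These are Abel equations with locally integrable densities, as in reconstructions from static Wilson loops [17]. Inverting them on each side of $s_v$ gives

$$
g_{L,T}(s)=\frac1\pi\frac d{ds}\int_{s_v}^{s}\frac{J_{L,T}(b)\,db}{\sqrt{|s-b|}},\qquad f=\frac{v^2g_T}{g_T-g_L},\qquad z=\int_s^\infty g_T\sqrt{|f-v^2|}\,d\tilde s. \tag{29}
$$

Then $w=\sqrt{s/f}$ and $\Phi(\sqrt f)=\sqrt s$. The fluctuations at any one nonzero speed therefore determine the drag at every speed, and the whole exterior string-frame metric. The reconstruction in [16] instead uses data at all speeds.

## 5 Discussions

### Cumulants in deformed AdS

We return to (8) and set $\chi=1+\hat cv^2/(2\gamma)$, which is positive for $\hat c>-3\sqrt3$. Equations (5) and (10) give

$$
T_s=T\sqrt{\chi/\gamma},\qquad \kappa_T=\pi\sqrt\lambda\,T^3\sqrt{\gamma\chi}\;e^{-\hat c/(2\gamma)},\qquad \kappa_L=\gamma^2\chi\,\kappa_T. \tag{30}
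$$

The arguments of the logarithms in (26) are proportional to $\gamma^6\chi^5e^{-\hat c/\gamma}$ and $\gamma^6\chi^3e^{-3\hat c/\gamma}$. Since $\chi'=\hat c\gamma v(2-3v^2)/2$,

$$
\kappa_{LLL}=\frac34T_s\kappa_L\gamma v\Big[6\gamma+\hat c+\frac{5\hat c(2-3v^2)}{2\chi}\Big],\qquad
\kappa_{LTT}=\frac34T_s\kappa_T\gamma v\Big[2\gamma+\hat c+\frac{\hat c(2-3v^2)}{2\chi}\Big]. \tag{31}
$$

By contrast, (22) shows that the tail exponents equal those of $\mathcal N=4$ SYM for every allowed $c$. At large $\gamma$,

$$
\mathcal R\simeq\frac{2}{\pi T\gamma^{3/2}}\int_0^1\sqrt{1-x^4}\,dx=\frac1{r_0\gamma^{3/2}T},\qquad r_0=\frac{2\pi\,\Gamma(7/4)}{\Gamma(1/4)\Gamma(3/2)}\simeq1.797,
$$

in agreement with the conformal value quoted in [13].

For a quark at rest, differentiating (18) and putting $s=\theta F^2$ gives

$$
I'(F)=F\int_0^1\frac{g(\theta F^2)\,d\theta}{\sqrt{\theta(1-\theta)}},\qquad g(s)\equiv\frac{2w}{|s'|}=\frac{2\pi}{\sqrt\lambda}\frac{z^3e^{cz^2/2}}{2+cz^2f}. \tag{32}
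$$

Inverting the series for $x=I'(F)$, the second and fourth cumulants of one momentum component are $\kappa=1/(\pi g(0))$ and $\kappa_4=-3\kappa^3g'(0)/g(0)$. At the horizon, $d\ln g/dz=3(1+\hat c)/z_h$ and $s'=-4w^2/z_h$, while $\kappa=2Tw$. Therefore

$$
\kappa=\pi\sqrt\lambda\,T^3e^{-\hat c/2},\qquad \boxed{\;\kappa_4=9T^2\kappa\Big(1+\frac{c}{\pi^2T^2}\Big).\;} \tag{33}
$$

The diffusion constant is $D=2T^2/\kappa=2e^{\hat c/2}/(\pi\sqrt\lambda T)$. At a single temperature it cannot separate $c$ from $\lambda$. The ratio $\kappa_4/\kappa$ determines $c$ without knowledge of the coupling.

### Comparison with independent scatterings

Suppose that one momentum component changes through independent kicks with rate $\nu(dk)\ge0$, together with a drift and Gaussian noise. This includes any linear Boltzmann description at fixed quark velocity. Then

$$
\Lambda''(x)=\sigma^2+\int k^2e^{xk}\nu(dk), \tag{34}
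$$

so $\kappa_4\ge0$. Equation (33) violates this for $\hat c<-1$. For $c=-0.9\ \mathrm{GeV}^2$, the range $-3\sqrt3<\hat c<-1$ corresponds to temperatures between about $0.13$ and $0.30$ GeV.

In fact (34) fails at rest for every $c<0$, however small. Assume that it reproduces all the cumulants. Their generating series converges near zero, so the positive measure in (34) has exponential moments. Hence $\Lambda$ is analytic in a strip around the imaginary axis. For real $L$ it obeys $|\Lambda''(iL)|\le\kappa$, and so

$$
|\Lambda'(iL)|\le\kappa|L|. \tag{35}
$$

Now continue (32) to $F=iq$, which requires $g$ at negative $s$. For $c<0$ and $z>z_h$ we have $2+cz^2f>2$. By (8) and (9), $s$ then decreases from $0$ to $-\infty$ with nonzero derivative. Thus $g$ is positive and real analytic on $(-\infty,0]$, and its Gaussian factor makes it tend to zero as $s\to-\infty$. It follows that $I'(iq)=iL(q)$, where

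$$
L(q)=q\int_0^1\frac{g(-\theta q^2)\,d\theta}{\sqrt{\theta(1-\theta)}}
$$

is real analytic, and $L(q)/q\to0$ at large $q$ by dominated convergence. The identity $\Lambda'(iL(q))=iq$ holds near $q=0$ by (7), and hence for all real $q$ by analyticity. Then (35) requires $L(q)/q\ge1/\kappa$, a contradiction.

This is not an inconsistency of the string description, in which the force has a finite correlation time. It means that, for the confining sign of $c$, those correlations cannot be absorbed into any positive collision kernel.

For a moving quark an obstruction can already be seen in the first two cumulants. A model obeying (19) has $\Lambda(x)=\Lambda(-v/T-x)$ in the longitudinal direction. If it also obeys (34), then $\Lambda''$ is convex and equals $\kappa_L$ at both $0$ and $-v/T$. Hence

$$
2\Phi=\int_{-v/T}^0\Lambda''\,dx\le\frac{v\kappa_L}{T},
$$

which is an instance of the thermodynamic uncertainty relation [18]. But (30) gives

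$$
\frac{v\kappa_L}{2T\Phi}=\Big(\gamma+\frac{\hat cv^2}{2}\Big)^{3/2}, \tag{36}
$$

and this is less than one exactly when $\hat c<-2\gamma^2/(1+\gamma)$.

### Convexity

The transport equation of [10,12] uses $\Lambda$ beyond its Taylor series. We therefore show that $I(F)\equiv I(F,\mathbf 0)$ is strictly convex for all speeds when $\hat c\ge-3/2$. This range includes $\mathcal N=4$ SYM and the value used in [6].

Put $r=1/s$, $r_v=1/\Phi^2$ and $r_F=1/F^2$. By (9), $r$ increases with $z$ and $2dz/f=dr/(rU)$. We also write $\rho=z^2/z_h^2$.

For $F>\Phi$, differentiating (18) gives

$$
I'(F)=\int_0^\infty\frac{d\theta}{\sqrt\theta}\,M(r_F+\theta),\qquad M=\frac{wf}{U}\Big[1-\frac{v^2}f\Big]_+^{1/2}. \tag{37}
$$

This strictly increases with $F$ if $U/(wf)\propto ze^{cz^2/2}(2/f+cz^2)$ strictly increases with $z$. That is clear for $c\ge0$. For $c<0$ let $a=-cz^2\le3\rho/2$ and $n=1/f\ge1$. The derivative has the sign of

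$$
E=8\rho^2n^2+2n(1-a)-3a+a^2.
$$

Since $\partial_nE\ge16\rho^2-3\rho+2>0$ for $n\ge1$,

$$
E\ge8\rho^2+2-5a+a^2\ge\tfrac{41}9a^2-5a+2>0.
$$

For $0<F<\Phi$ we find instead

$$
-I'(F)=\int_0^1\frac{\widetilde M\big(r_v+\theta(r_F-r_v)\big)}{\sqrt{\theta(1-\theta)}}\,d\theta,\qquad \widetilde M=\sqrt{1-\frac{r_v}r}\,\sqrt{1-\frac{z_v^4}{z^4}}\;\frac{z^2}{z_h^2U}. \tag{38}
$$

Here $z^4(U/z^2)'=-6-\hat c(\rho+3\rho^3)\le0$, so $\widetilde M$ strictly increases with $r$. Again $I'$ strictly increases with $F$.

Equation (19) and analyticity extend this to the whole real line. Consequently $x=I'(F)$ has exactly one real solution for each $x$ in $(-\mathcal R-v/T,\ \mathcal R)$, and the longitudinal $\Lambda$ is single valued there.

## 6 Conclusions

We obtained the rate function for the momentum transferred by a heavy quark in every black brane satisfying (2). It contains the drag force, the Langevin coefficients and the $\mathcal N=4$ distribution as special cases. Within this class the non-Gaussian fluctuations carry no independent transport data. Equation (21) fixes them from $\Phi(v)$ and $\kappa_T(v)$, so any such model in which these two functions are known can be extended to all cumulants without a new string calculation. Equations (26) and (27) are parameter-free tests of whether a heavy quark is described by a classical string of this kind.

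In deformed AdS the parameter $c$ leaves the tail exponents unchanged but can reverse the sign of the fourth cumulant. For the confining sign, the fluctuations at rest are not those of any process of independent scatterings.

These results are at leading order in the string tension and the inverse quark mass. We proved convexity only for the longitudinal distribution in deformed AdS with $\hat c\ge-3/2$. Where (18) is not convex, time-dependent saddles could change the probability of some rare events. The cumulant formulas use only the neighbourhood of the trailing string.
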